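\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}

\title{An elementary proof of the Weierstrass representations for
harmonic morphisms on Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Weierstrass representation
theorem of Baird and Wood, including the classification of submersive
harmonic morphisms in dimensions three and four. The proof needs neither
twistor spaces nor elimination, and it dispenses with the simplifying
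assumption made in odd dimensions.
\end{abstract}

\section{Introduction}

A smooth map between Riemannian manifolds is a \emph{harmonic morphism}
if composition with it turns local harmonic functions on the target into
local harmonic functions on the source. For a complex-valued function
$\phi$ on a domain of $\RR^n$, this amounts \cite{Fu,Is} to the equations
\begin{equation}\label{eq:hm}
\nabla\phi\cdot\nabla\phi=0,\qquad \Delta\phi=0,
\end{equation}
where the dot is the complex-bilinear scalar product on $\CC^n$.

The submersive solutions of (\ref{eq:hm}) were described locally by
holomorphic data in \cite{BW1} for $n=3$ and in \cite{Wo} for $n=4$.
Baird and Wood \cite[Theorem 3.9]{BW3} placed these descriptions at the
bottom of a hierarchy of \emph{Weierstrass representations}, with one
implicit equation in each dimension. On $\RR^{2m}$ the equation gives the
harmonic morphisms which are holomorphic with superminimal fibres. On
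$\RR^{2m-1}$ it gives their reductions, subject to a simplifying
assumption.

Their proof has three ingredients. The first is the description of
Hermitian structures and their complex coordinates, obtained in
\cite{BW2} from the twistor bundle. The second is a determinantal
criterion for reduction, followed by the elimination of auxiliary
coordinates. The third consists of the two low-dimensional
classifications, which are quoted. The one for $\RR^4$ rests on Wood's
theorem on Einstein $4$-manifolds \cite{Wo} (see also \cite{BW4,LP}).

We prove the whole theorem (Theorem \ref{th:main} below) from
(\ref{eq:hm}), using only linear algebra, the implicit function theorem
and the analyticity of harmonic functions. There are three points:

\medskip
(i) All the representations have the form $\Psi(A(z)x,z)=0$, and $\phi$
solves such an equation exactly when $\nabla\phi$ lies in the row space of
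$A(\phi)$. This criterion does not depend on the parity of $n$.

(ii) The criterion is linear in $\nabla\phi$, so reduction to odd
dimensions is just the intersection of the row space with a hyperplane.
No further assumption is needed.

(iii) On $\RR^4$, the criterion is verified by differentiating one
identity along one of three commuting vector fields which annihilate
$\phi$. The case of $\RR^3$ then follows from (ii).

\medskip
Several of the ideas have earlier sources. The verification that implicit
solutions are harmonic goes back to Jacobi \cite{Ja}. The converse in (i)
is akin to the Kerr theorem of relativity; compare the treatment of the
eikonal equation by Kassandrov \cite{Ka}. Svensson \cite{Sv} constructs
harmonic morphisms from isotropic subbundles. The matrix $M$, the vector
fields $L_j$ and the first-order expression for the Laplacian used in
Section \ref{sec:hier} are in \cite{BW2}. In (iii), the plan of showing
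that a product vanishes and selecting a factor by analyticity is Wood's.
Our commuting fields are an infinitesimal form of the hodograph
transformation, which is applied to the Lorentzian analogue of
(\ref{eq:hm}) in \cite{ZRF}. Our contribution is the short argument
assembled from (i)--(iii). We have not been able to consult the account in
the monograph \cite{BW4}, and so claim no priority for the removal of the
simplifying assumption.

\section{Isotropic families and implicit equations}\label{sec:impl}

We write points of $\RR^n$ as columns and gradients as rows.

\begin{definition}
An \emph{isotropic family} on $\RR^n$ is a $k\times n$ matrix $A(z)$,
holomorphic in one complex variable $z$, which has rank $k$ and satisfies
$AA^t=0$ for every $z$. A smooth complex-valued function $\phi$ on an open
subset of $\RR^n$ is \emph{subordinate to $A$} if
\begin{equation}\label{eq:sub}
d\phi=\lambda\,A(\phi)\,dx
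\end{equation}
at each point, for some row $\lambda\in\CC^k$ depending on the point.
\end{definition}

For each $z$, the real-linear map $A(z):\RR^n\to\CC^k$ is onto. Otherwise
there is a row $\lambda\ne0$ with $\operatorname{Re}(\lambda Ax)=0$ for all
$x\in\RR^n$. Then $\lambda A$ is purely imaginary and
$\lambda A\cdot\lambda A=0$, so $\lambda A=0$, which contradicts the rank
condition.

Given a holomorphic function $\Psi(w,z)$ on an open subset of
$\CC^k\times\CC$, consider the equation
\begin{equation}\label{eq:G}
G(x,z)\equiv\Psi\big(A(z)x,\,z\big)=0 .
\end{equation}
Call a smooth solution $z=\phi(x)$ \emph{regular} if
$G_z(x,\phi(x))\neq0$ everywhere. By the implicit function theorem, a
unique local solution passes through each zero of $G$ at which $G_z\ne0$.
To recognize these solutions we use the following standard fact.

\begin{lemma}\label{le:factor}
Let $v$ be a smooth submersion from an open subset of $\RR^n$ to $\CC^k$,
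and let $g$ be a smooth function such that $dg$ is everywhere a complex
linear combination of $dv^1,\dots,dv^k$. Then, locally, $g=f(v)$ with $f$
holomorphic.
\end{lemma}

\begin{proof}
Since $dg$ vanishes on $\ker dv$, locally $g=f(v)$ with $f$ smooth. The
$2k$ forms $dv^i,d\bar v^i$ are linearly independent, so the hypothesis
gives $\pa f/\pa\bar v^i=0$ for all $i$.
\end{proof}

\begin{proposition}\label{pr:key}
Let $A$ be an isotropic family. A smooth function $\phi$ is subordinate to
$A$ if and only if, near each point, it is a regular solution of
(\ref{eq:G}) for some $\Psi$. Every such function is a harmonic morphism.
\end{proposition}

\begin{proof}
Suppose that (\ref{eq:sub}) holds. Fix a point $p$ and put
\begin{equation}\label{eq:v}
v=A(\phi)(x-p),\qquad\text{so that}\qquad
dv=A(\phi)\,dx+A'(\phi)(x-p)\,d\phi .
\end{equation}
At $p$ we have $dv=A\,dx$, so $v$ is a submersion near $p$. Further,
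\[
\lambda\,dv=\big(1+\lambda A'(\phi)(x-p)\big)\,d\phi .
\]
As $A$ has rank $k$, the row $\lambda$ is continuous, so the factor in
brackets is non-zero near $p$. By Lemma \ref{le:factor}, near $p$,
\begin{equation}\label{eq:normal}
\phi=f\big(A(\phi)(x-p)\big)
\end{equation}
with $f$ holomorphic. This is (\ref{eq:G}) with
$\Psi(w,z)=f(w-A(z)p)-z$, and $G_z=-1$ at $x=p$.

Conversely, let $\phi$ be a regular solution, and let $\nabla$ and
$\Delta$ act on $G$ with $z$ fixed. Along the graph of $\phi$,
\begin{equation}\label{eq:grad}
\nabla G+G_z\nabla\phi=0,\qquad\text{where}\quad\nabla G=\Psi_wA .
\end{equation}
This gives (\ref{eq:sub}), and hence $\nabla\phi\cdot\nabla\phi=0$.
Since $AA^t=0$, we have $\Delta G=0$ and $\nabla G\cdot\nabla G=0$
identically in $(x,z)$. Differentiating the latter in $z$ gives
$\nabla G_z\cdot\nabla G=0$, whence $\nabla G_z\cdot\nabla\phi=0$. The
divergence of (\ref{eq:grad}) is
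\[
\Delta G+2\,\nabla G_z\cdot\nabla\phi
+G_{zz}\,\nabla\phi\cdot\nabla\phi+G_z\,\Delta\phi=0 .
\]
The first three terms vanish, so $\Delta\phi=0$.
\end{proof}

\section{The hierarchy of Weierstrass representations}\label{sec:hier}

A \emph{Hermitian structure} on an open subset of $\RR^{2m}$ is a smooth
field $J$ of orthogonal complex structures, of either orientation, which
admits local complex coordinates. As in \cite{BW3}, a function $\phi$ is
\emph{holomorphic with superminimal fibres} if it is holomorphic for a
Hermitian structure which is constant along the components of its fibres.

Put $q^j=x^{2j-1}+\ii x^{2j}$. An orthogonal complex structure on
$\RR^{2m}$ is determined by its space of $(1,0)$-forms, which can be any
isotropic space of complex $1$-forms of dimension $m$. If this space is
complementary to the span of the $d\bar q^j$, which is an open condition,
it has a unique basis
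\[
e^i=dq^i-\sum_jM^i_j\,d\bar q^j\qquad(i=1,\dots,m).
\]
Since $e^i\cdot e^j=-2(M^i_j+M^j_i)$, isotropy means that $M$ is
skew-symmetric. We denote this structure by $J(M)$. Any orthogonal complex
structure $J$ becomes $J(0)$ in the coordinates of an orthonormal basis
\begin{equation}\label{eq:basis}
\epsilon_1,\,J\epsilon_1,\,\dots,\,\epsilon_m,\,J\epsilon_m ,
\end{equation}
and the unit vector $\epsilon_1$ may be prescribed. Following
\cite[Section 2]{BW3}, we allow such changes of coordinates: from now on,
\emph{locally} means near each point, in suitable Cartesian coordinates.

Now let $M(z)$ be a skew-symmetric $m\times m$ matrix, holomorphic in $z$,
and put
\begin{equation}\label{eq:w}
w^i(x,z)=q^i-\sum_jM^i_j(z)\,\bar q^j\qquad(i=1,\dots,m).
\end{equation}
Then $w(x,z)=A_M(z)x$ for an isotropic family $A_M$. A function $\phi$ is
subordinate to $A_M$ precisely when $d\phi$ is of type $(1,0)$ for
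$J(M(\phi))$. Equation (\ref{eq:G}) becomes
\begin{equation}\label{eq:even}
\Psi_{2m}\big(w^1(x,z),\dots,w^m(x,z),\,z\big)=0 .
\end{equation}

\begin{proposition}\label{pr:even}
Let $m\geq1$. Every regular solution of (\ref{eq:even}) is a harmonic
morphism which is holomorphic with superminimal fibres. Conversely, every
submersion which is holomorphic with superminimal fibres is locally a
regular solution of (\ref{eq:even}) for some $M$ and $\Psi_{2m}$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:key}, a regular solution $\phi$ is a harmonic
morphism, and $d\phi$ is of type $(1,0)$ for $J=J(M(\phi))$. This $J$ is
constant along the fibres. For any point $p$, the map $v$ of (\ref{eq:v})
is a diffeomorphism near $p$, and each $dv^i$ is of type $(1,0)$. So the
$v^i$ are complex coordinates, and $J$ is Hermitian.

Conversely, let $\phi$ be a submersion, holomorphic for a Hermitian
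structure $J$ which is constant along its fibres. Take any Cartesian
coordinates in which $J$ has the form $J(M)$ at the given point. Nearby,
$J=J(M(\phi))$ for a \emph{smooth} skew-symmetric matrix $M(z)$. By
Proposition \ref{pr:key}, it suffices to show that $N=\pa M/\pa\bar z$
vanishes.

The vectors of type $(0,1)$ have the basis
\[
L_j=\frac{\pa}{\pa\bar q^j}+\sum_iM^i_j(\phi)\frac{\pa}{\pa q^i}
\qquad(j=1,\dots,m).
\]
By integrability, $[L_j,L_k]$ is of type $(0,1)$. It has no
$\pa/\pa\bar q$ components, so it is zero. Since $L_j\phi=0$, this reads
\[
c_jN^i_k=c_kN^i_j,\qquad\text{where}\quad c_j=L_j\bar\phi .
\]
The row $(c_j)$ is non-zero, because $d\bar\phi$ is a non-zero
$(0,1)$-form. So every row of $N$ is a multiple of it, and $N$ has rank at
most one. A skew-symmetric matrix has even rank, so $N=0$.
\end{proof}

We pass to odd dimensions. Let $m\ge2$, give $\RR^{2m-1}$ the coordinates
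$x^2,\dots,x^{2m}$, and let $\pi:\RR^{2m}\to\RR^{2m-1}$ forget $x^1$. A
function $\phi$ on an open subset of $\RR^{2m-1}$ is called the
\emph{reduction} of its \emph{lift} $\hat\phi=\phi\circ\pi$. Write the
first row of $M$ as $(0,\mu_1,\dots,\mu_{m-1})$. Then
$\pa w^1/\pa x^1=1$, and $\pa w^i/\pa x^1=\mu_{i-1}$ for $i\geq 2$. Hence,
for fixed $z$, the linear combinations of the $w^i$ which do not involve
$x^1$ have the basis
\begin{equation}\label{eq:u}
u^i=w^i-\mu_{i-1}w^1
=q^i-2\ii\mu_{i-1}x^2-\sum_{j\ge2}\big(M^i_j-\mu_{i-1}M^1_j\big)\bar q^j ,
\end{equation}
where $i=2,\dots,m$. The coefficients of the $u^i$ therefore form an
isotropic family $B_M$ on $\RR^{2m-1}$. Since $d\hat\phi$ has no $dx^1$
term,
\begin{equation}\label{eq:equiv}
\phi\text{ is subordinate to }B_M
\quad\Longleftrightarrow\quad
\hat\phi\text{ is subordinate to }A_M .
\end{equation}
For $B_M$, Equation (\ref{eq:G}) becomes
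\begin{equation}\label{eq:odd}
\Phi_{2m-1}\big(u^2(x,z),\dots,u^m(x,z),\,z\big)=0 .
\end{equation}

\begin{proposition}\label{pr:odd}
Every regular solution of (\ref{eq:odd}) is a harmonic morphism whose lift
is holomorphic with superminimal fibres. Conversely, let $\phi$ be a
submersion whose lift is holomorphic with superminimal fibres near a point
$p$. Then, near $\pi(p)$ and in suitable Cartesian coordinates on
$\RR^{2m-1}$, it is a regular solution of (\ref{eq:odd}) for some $M$ and
$\Phi_{2m-1}$.
\end{proposition}

\begin{proof}
Both statements follow from (\ref{eq:equiv}) and Propositions
\ref{pr:key} and \ref{pr:even}. If the converse requires a change of
coordinates, take $\epsilon_1=\pa/\pa x^1$ in (\ref{eq:basis}), so that
only the coordinates on $\RR^{2m-1}$ change.
\end{proof}

\begin{remark}\label{re:assumption}
The simplifying assumption of \cite{BW3} asks for complex coordinates
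$z^1=\hat\phi,z^2,\dots,z^m$ in which the functions $u^i(x,\hat\phi)$ are
independent of $z^m$. We have not used it, but it holds near any point $p$
for every submersive regular solution of (\ref{eq:odd}). Indeed, the
$v^i=w^i(x-p,\hat\phi)$ are complex coordinates vanishing at $p$. Hence so
are $v^1,s^2,\dots,s^m$, where $s^i=v^i-\mu_{i-1}(\hat\phi)v^1$. By
(\ref{eq:normal}) for $B_M$, we have $\hat\phi=f(s)$, and
$\pa f/\pa s^a\ne0$ at $0$ for some $a$. Let $z^2,\dots,z^{m-1}$ be the
$s^i$ with $i\ne a$, and let $z^m=v^1$. Then $s$ is a function of
$z^1,\dots,z^{m-1}$ alone, and so is $u(x,\hat\phi)=s+u(p,z^1)$.
\end{remark}

In the two lowest dimensions, Equations (\ref{eq:hm}) suffice by
themselves.

\begin{proposition}\label{pr:low}
Every submersive complex-valued harmonic morphism $\phi$ on a domain of
$\RR^4$ (respectively $\RR^3$) is locally a regular solution of
(\ref{eq:even}) (respectively (\ref{eq:odd})) with $m=2$.
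\end{proposition}

\begin{proof}
On $\RR^4$, write $\pa_j=\pa/\pa q^j$ and $\pa_{\bar j}=\pa/\pa\bar q^j$,
and denote the derivatives of $\phi$ by subscripts. Equations
(\ref{eq:hm}) read
\[
\phi_1\phi_{\bar1}+\phi_2\phi_{\bar2}=0,\qquad
\phi_{1\bar1}+\phi_{2\bar2}=0 .
\]
After permuting and conjugating the $q^j$ as necessary, we may assume that
$\phi_1\ne0$ on a ball about the given point. Put
$\mu=-\phi_{\bar2}/\phi_1$ and $\nu=-\phi_2/\phi_1$. The first equation
gives $\phi_{\bar1}=\mu\phi_2=-\mu\nu\phi_1$. Thus
\begin{equation}\label{eq:dphi}
d\phi=\phi_1\,(dq^1-\mu\,d\bar q^2)+\phi_2\,(dq^2+\mu\,d\bar q^1),
\end{equation}
and the kernel of $d\phi$ in the complexified tangent space has the basis
\[
X=\pa_2+\nu\,\pa_1,\qquad Y=\pa_{\bar2}+\mu\,\pa_1,\qquad
Z=\pa_{\bar1}+\mu\nu\,\pa_1 .
\]
These fields commute, because their brackets are multiples of $\pa_1$
which annihilate $\phi$. In particular, $[X,Y]=0$ and $[Y,Z]=0$ give
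\[
X\mu=Y\nu,\qquad Z\mu=Y(\mu\nu).
\]
Laplace's equation becomes
\[
0=\pa_1(\mu\phi_2)-\pa_2(\mu\phi_1)
=\phi_2\,\pa_1\mu-\phi_1\,\pa_2\mu=-\phi_1\,X\mu .
\]
Hence $X\mu=Y\nu=0$, and so $Z\mu=\nu\,Y\mu$. Apply $X$ to this last
identity. As $X$ annihilates $\mu$ and commutes with $Y$ and $Z$, we obtain
\[
(X\nu)(Y\mu)=0 .
\]
Both factors are real-analytic, since $\phi$ is harmonic. So one of them
vanishes on the whole ball. The reflection $q^2\mapsto\bar q^2$ exchanges
$\mu$ with $\nu$ and $X$ with $Y$, so we may assume that $Y\mu=0$. Then
$X\mu=Y\mu=Z\mu=0$, that is, $d\mu$ is a complex multiple of $d\phi$. By
Lemma \ref{le:factor}, $\mu=\mu_1(\phi)$ near the given point, with
$\mu_1$ holomorphic. Now (\ref{eq:dphi}) says that $\phi$ is subordinate
to $A_M$, where $M$ has first row $(0,\mu_1)$, and Proposition
\ref{pr:key} applies.

If $\phi$ is defined on a domain of $\RR^3$, its lift is a submersive
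solution of (\ref{eq:hm}) on a domain of $\RR^4$. By the case just proved
and Proposition \ref{pr:even}, the lift is holomorphic with superminimal
fibres near each point. This property does not depend on the choice of
Cartesian coordinates, so Proposition \ref{pr:odd} applies.
\end{proof}

\begin{example}
The freedom to change coordinates is needed. For $\phi=q^1\bar q^2$, with
$q^2\ne0$, we have $\nu=0$, whereas $\mu=-q^1/\bar q^2$ is not a function
of $\phi$ on any open set. So $\phi$ is not a regular solution of
(\ref{eq:even}) in the given coordinates. After the reflection
$q^2\mapsto\bar q^2$ it is one, with $M=0$ and $\Psi_4=w^1w^2-z$.
\end{example}

We can now collect the results.

\medskip
\noindent\textbf{Data.} Fix $m\ge2$. Take a skew-symmetric $m\times m$
matrix $M(z)$, whose entries $\mu_1,\dots,\mu_{m(m-1)/2}$ above the
diagonal are holomorphic functions of one variable. Take also a
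holomorphic function $\Psi_{2m}$ of $m+1$ variables, or $\Phi_{2m-1}$ of
$m$ variables. Define $w^i$ by (\ref{eq:w}) and $u^i$ by (\ref{eq:u}).

\medskip
We say that an equation \emph{represents} a class of submersions if, as
the data vary, its submersive regular solutions are locally exactly the
members of that class.

\begin{theorem}[Baird and Wood]\label{th:main}
\leavevmode

(a) The equation $\Psi_{2m}(w^1,\dots,w^m,z)=0$ represents the submersive
harmonic morphisms on domains of $\RR^{2m}$ which are holomorphic with
superminimal fibres.

(b) The equation $\Phi_{2m-1}(u^2,\dots,u^m,z)=0$ represents the
submersive harmonic morphisms on domains of $\RR^{2m-1}$ which are
reductions of maps in (a). All of these satisfy the simplifying assumption
of Remark \ref{re:assumption}. They include the lifts of all submersive
harmonic morphisms on domains of $\RR^{2m-2}$ which are holomorphic with
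superminimal fibres.

(c) The equations $\Phi_3=0$ and $\Psi_4=0$ represent the classes of all
submersive complex-valued harmonic morphisms on domains of $\RR^3$ and
$\RR^4$, respectively.
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{pr:even}. The first two statements of (b) are
Proposition \ref{pr:odd} and Remark \ref{re:assumption}. For the third,
take $\mu_1=\dots=\mu_{m-1}=0$. Then $u^i=q^i-\sum_{j\ge2}M^i_j\bar q^j$,
so (\ref{eq:odd}) is the general equation (\ref{eq:even}) in the variables
$q^2,\dots,q^m$, and Proposition \ref{pr:even} applies with $m-1$ in place
of $m$. Part (c) follows from Propositions \ref{pr:key} and \ref{pr:low}.
\end{proof}

\section{Reduction to spheres}

The criterion for reduction to a sphere \cite[Theorem 4.2]{BW3} can also
be read off from (\ref{eq:grad}), for both parities at once. Say that
$\phi$ \emph{reduces to $S^{n-1}$} near $p\ne0$ if it factors there through
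$x\mapsto x/|x|$, that is, if $x\cdot\nabla\phi=0$ near $p$.

\begin{proposition}
Let $\phi$ be a regular solution of (\ref{eq:G}) near $p\ne0$, and put
$z_0=\phi(p)$. Then $\phi$ reduces to $S^{n-1}$ near $p$ if and only if
$\sum_iw^i\,\pa\Psi/\pa w^i$ vanishes on the zero set of $\Psi$ near
$(A(z_0)p,z_0)$.
\end{proposition}

\begin{proof}
By (\ref{eq:grad}),
\[
G_z\;x\cdot\nabla\phi=-\sum_iw^i\frac{\pa\Psi}{\pa w^i}
\qquad\text{at}\quad(w,z)=\big(A(\phi)x,\,\phi\big).
\]
The map $(x,z)\mapsto(A(z)x,z)$ is a submersion, hence open. Near
$(p,z_0)$, the inverse image of $\{\Psi=0\}$ under it is the graph of
$\phi$. So, as $x$ runs through a small neighbourhood of $p$, the points
$(A(\phi)x,\phi)$ fill a neighbourhood of $(A(z_0)p,z_0)$ in $\{\Psi=0\}$.
Since $G_z\neq0$, the equivalence follows.
\end{proof}

\end{document}
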